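# Resolvable Dimuons in Neutrino Telescopes: Exact Acceptance, a Kinematic Limit, and Revised Yields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dimuon is recognizable in a neutrino telescope only if its tracks move far enough apart inside the detector. Yields for this signature have been obtained from simulations or from formulas that use mean energy losses and an approximate separation cut. We derive a formula that needs neither approximation and holds for any production process, any separation threshold, and any scale-invariant spectrum of radiative losses. We also prove a process-independent limit. For mean losses in ice, the separation cannot exceed $179\sqrt{x}$ m, where $x$ is the momentum fraction taken from the nucleon, and fluctuations add only a tail that falls faster than any power. For charm production, the yield factorizes, and the distribution of separations above $D$ determines the relevant quark distribution on exactly the interval $x>(D/179\ {\rm m})^2$. With a two-parameter benchmark, the exact acceptance lowers the ten-year charm yields of Zhou and Beacom from 122 to $\simeq70$ in IceCube and from about 600 to $\simeq330$ in IceCube-Gen2.

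## I. Introduction

Neutrino telescopes record interactions far above accelerator energies, and each new event class lets them ask new questions. Dimuons, in which one neutrino makes two energetic muons, offer access to the strange-quark parton distribution function (PDF) and to $W$-boson production (WBP). They are also a background to double tracks from new particles [1–3].

Zhou and Beacom (ZB) [1] developed an analytic framework for starting and throughgoing dimuons. They predicted about 130 events in IceCube and 620 in IceCube-Gen2 in ten years, mostly from charm production in deep-inelastic scattering (DIS). They treated energy losses as continuous. They also evaluated the track separation with the full muon range or the full detector size, regardless of where the vertex lies.

Later work has been numerical. Sun et al. [4] simulated throughgoing dimuons with next-to-leading-order cross sections, and tested the effect of stochastic losses on the energy cut. Ternes et al. [5] computed angular distributions in the dipole model. Searches with full detector simulations have been pursued within IceCube [6, 7].

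Analytic transport has advanced for single muons, whose range fluctuations have long been known to matter [8]. Palmisano et al. [9] developed a drift-diffusion expansion. Meighen-Berger [10] obtained the mean and spread of the range in the radiative regime, with ionization as a correction. Dimuons need the whole range distribution, for two muons, at energies where ionization dominates. We know of no earlier analytic treatment of that problem.

In this paper, we solve it. In Sec. II, we derive the yield, the kinematic limit, and the factorization, and we revise the predicted signals. In Sec. III, we discuss the consequences for QCD, WBP, and new physics. We conclude in Sec. IV. The appendices contain the longer derivations and the hand quadratures behind our numbers. We use no simulations or event data.

## II. Theoretical Predictions

In Sec. II A, we state the transport model; in Sec. II B, the exact yield; and in Sec. II C, the limit on the separation. These hold for any production process. We specialize to charm in Sec. II D, give the signals in Sec. II E, and examine fluctuations and multiple scattering in Sec. II F.

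### A. Muon Transport

Two muons leave a vertex with energies $E_1\ge E_2$ and unit directions $\hat n_1,\hat n_2$. We define $\theta=|\hat n_1-\hat n_2|$, so their separation after a path $s$ is $s\theta$. As in ZB, the ice is uniform and the tracks are straight.

Each muon loses energy to ionization at a constant rate $a$. It also has radiative collisions, $E\to(1-v)E$, at a rate $n(v)\,dv$ per unit length that does not depend on energy. The collisions enter through a function familiar from cascade theory [10, 11],

$$
\Phi(p)=\int_0^1 dv\,n(v)\,[1-(1-v)^p],\qquad \Phi(1)\equiv\frac1\lambda . \tag{1}
$$

ZB's loss parameters correspond to $a=0.276$ GeV/m, $\lambda=3.62$ km, and $\epsilon=a\lambda=1$ TeV. In the mean-loss approximation, the range is $\lambda\ln(1+E/\epsilon)$.

With fluctuations, the range $R_\mu$ is random. For any $n(v)$ and any complex $q$, its Laplace transform is (Appendix A)

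$$
\psi(q,E)\equiv\langle e^{-qR_\mu}\rangle=\sum_{m=0}^\infty\frac{(-E/a)^m}{m!}\prod_{j=0}^{m-1}\,[\,q+\Phi(j)\,]. \tag{2}
$$

The series converges at all energies. Because $R_\mu\le E/a$, the survival probability is a Fourier series,

$$
S(s|E)=\frac aE\sum_{j=-\infty}^{\infty}\frac{1-\psi(q_j,E)}{q_j}\,e^{q_js},\qquad q_j=\frac{2\pi i\,ja}{E}. \tag{3}
$$

This holds for $0<s<E/a$, with the $j=0$ term taken as a limit, and $S=0$ at larger $s$. The two muons propagate independently. The pair range $R=\min(R_{\mu1},R_{\mu2})$ therefore has survival probability $S_{12}(s)=S(s|E_1)S(s|E_2)$.

### B. Calculational Framework

We use ZB's detector, with area $A$ and depth $\ell=V/A$ along the track, and the selection that they state in words.

1. The separation must exceed $D$ at the point where the pair exits the detector or one muon stops.
2. Both muons must be above threshold at the vertex (starting events) or on entry (throughgoing events).

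We express the second condition as a residual range greater than $r_0=\lambda\ln(1+E_{\rm th}/\epsilon)$, with $r_0\le\ell$. For mean losses, this is identical to the energy cut. With fluctuations, it is our definition of the threshold.

Let $\tau$ be the distance from the vertex to the exit face, and let $s_D=D/\theta$. The two conditions are

$$
\min(R,\tau)>s_D,\qquad R>r_0+\max(\tau-\ell,0).
$$

They hold exactly when $R>\max(s_D,r_0)$ and $s_D<\tau<\ell+R-r_0$. The accepted vertices thus fill a volume

$$
V_{\rm eff}=\big[V+A\,(R-r_0-s_D)\big]\;\mathbb 1[R>\max(s_D,r_0)]. \tag{4}
$$

This is the two-track counterpart of the standard $V+AR$ [9–11].

Let $d\Gamma$ be the number of dimuon vertices per unit volume during the exposure, differential in $E_1$, $E_2$, and $\theta$. Averaging Eq. (4) over $R$ gives our main formula,

$$
\boxed{N(D)=A\int d\Gamma\left[(\ell-r_0)\,S_{12}\big(\max(s_D,r_0)\big)+\int_{s_D}^\infty ds\,S_{12}\big(\max(s,r_0)\big)\right]} \tag{5}
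$$

The starting events are those with $\tau<\ell$,

$$
N^{\rm st}(D)=A\int d\Gamma\,\max(\ell-s_D,0)\,S_{12}\big(\max(s_D,r_0)\big), \tag{6}
$$

and the rest are throughgoing. For another convex detector, one integrates over chords of length $\ell$, dropping any negative contribution to Eq. (4).

ZB instead assign the volume $V$ to starting events with $s_D<\min(R,\ell)$, and $A(R-r_0)$ to throughgoing events with $s_D<R$. (Their text says "maximum" for starting events. We use the minimum, as their stated criterion requires; the other reading would enlarge the correction.) Compared with Eq. (4), their volume is too large by $As_D$ if $s_D<\ell$, and by $A(s_D-\ell)$ otherwise. The excess consists of pairs that would separate only after leaving the detector.

### C. The Largest Possible Separation

Let the neutrino move along $\hat z$, so that it carries no $E-p_z$. Suppose that the system producing both muons takes $E-p_z=xM$ from the target, where $M$ is the nucleon mass. In the parton model, $x$ is the parton momentum fraction. For any process on a nucleon at rest, $x\le1$.

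Every final particle has $E-p_z\ge\frac12|\vec p\,|\,|\hat n-\hat z|^2$. For ultrarelativistic muons, it follows that

$$
E_1|\hat n_1-\hat z|^2+E_2|\hat n_2-\hat z|^2\le2Mx .
$$

The triangle and Cauchy–Schwarz inequalities then give

$$
\theta^2\le2Mx\left(\frac1{E_1}+\frac1{E_2}\right). \tag{7}
$$

This is a two-particle version of the familiar bound $E\theta^2\le2m_e$ in neutrino-electron scattering.

The observed separation is $d=\theta\min(R,\tau)\le\theta R$. For mean losses, set $u=R/\lambda$, so that $E_2=\epsilon(e^u-1)$. Then $d^2\le(4Mx\lambda^2/\epsilon)\,u^2/(e^u-1)$. The last factor has its maximum $k=0.648$ at $u=1.594$, so

$$
\boxed{d\le d_*\sqrt x,\qquad d_*=\sqrt{4kM\lambda/a}=179\ {\rm m}} \tag{8}
$$

The limit holds at every neutrino energy. It is attained by a two-body final state with $E_1=E_2=3.9$ TeV.

Fluctuations allow a muon to outrun its mean-loss range, but only rarely. For any production kinematics, any $n(v)$, and every $p>0$ (Appendix A),

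$$
P(d>D)\le2\left[\frac{p}{\lambda\Phi(p)}\,\frac{x\,d_*^2}{D^2}\right]^p . \tag{9}
$$

The tail therefore falls faster than any power of $D$.

### D. Factorization for Charm Production

We now take leading-order charm production on strange and down quarks. We assume Bjorken scaling and collinear fragmentation and decay. We neglect the charm mass and the $Q^2$ dependence of the $W$ propagator. For a flux $F_0E_\nu^{-\gamma}$, the production rate is then a product of independent distributions (Appendix B),

$$
d\Gamma=C\,\xi^{1-\gamma}d\xi\;dP(x)\,dP(w),\qquad \theta^2=\frac{2M\,xw}{E_2},\qquad \xi=\frac{E_2}{\epsilon}. \tag{10}
$$

Here $dP(x)$ is proportional to the momentum-weighted PDF. The variable $w\le2$ depends only on how the energy is shared, and $C$ is a constant.

For mean losses, all the particle physics thus enters through $C$ and one function, $G(\zeta)=P(xw>\zeta)$. Define

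$$
l=\frac\ell\lambda,\quad u_0=\frac{r_0}\lambda,\quad u=\ln(1+\xi),\quad \zeta_D=\frac{D^2\epsilon}{2M\lambda^2}=0.0469\left(\frac D{34\ \rm m}\right)^2 .
$$

The probability that a pair has separated after a path $\lambda t$ is $g(\xi,t)=G(\zeta_D\xi/t^2)$. Equation (5) becomes

$$
N(D)=CA\lambda\int_{E_{\rm th}/\epsilon}^\infty d\xi\,\xi^{1-\gamma}\left[(l-u_0)\,g(\xi,u)+\int_0^udt\,g(\xi,t)\right]. \tag{11}
$$

### E. Predicted Dimuon Signals

To obtain numbers, we adopt a benchmark with $\gamma=3.5$ and $G=e^{-\zeta/\bar\zeta}$. The exponential is a model, which we test below. The yield then depends on $D$ only through $\eta=\zeta_D/\bar\zeta$.

We use ZB's detector parameters:

- IceCube has $V=1$ km³, $E_{\rm th}=100$ GeV, and $D=34$ m.
- IceCube-Gen2 has $V=7.9$ km³, $E_{\rm th}=300$ GeV, and $D=32$ m.

In both cases, $\ell=V^{1/3}$.

We fix $C$ and $\bar\zeta$ by applying ZB's own cut and comparing with their four DIS yields, which came from MadGraph and Pythia. The values $C=40$ km⁻³ (for ten years) and $\bar\zeta=0.104$ reproduce all four to within 16%, as Table I shows.

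ZB also give yields for a 400-GeV threshold, which we did not use in this choice. Their ratio of throughgoing to starting events is $13.0/0.95=13.7$. Our benchmark gives 13.6.

**Table I.** Ten-year, all-sky DIS dimuon yields for mean losses. The last row is the product of the first and third.

| | IceCube starting | IceCube throughgoing | Gen2 starting | Gen2 throughgoing |
|---|---|---|---|---|
| ZB [1] | 37 | 85 | 370 | 231 |
| Benchmark with ZB's cut | 38 | 91 | 310 | 246 |
| Exact acceptance / ZB's cut | 0.35 | 0.65 | 0.40 | 0.79 |
| **Revised yield** | **13** | **55** | **149** | **183** |

The totals fall from 122 to 68 and from 601 to 332. These shifts exceed ZB's 30% uncertainty, which still applies to the normalization. Starting events are affected most, because a vertex inside the detector leaves only part of its length for the tracks to separate.

Table II extends the prediction to other separation thresholds. Near the nominal values, $N\propto D^{-3.6}$ for IceCube and $N\propto D^{-2.5}$ for IceCube-Gen2. Improving IceCube's two-track resolution from 34 to 28 m would double its sample. The first row is the least reliable, as it reaches smaller $x$ than the calibration tests.

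**Table II.** Total benchmark yields from Eq. (11), with $C=40$ km⁻³. The ratio of the exact acceptance to ZB's is in parentheses.

| $\eta$ | $D$ [m] | IceCube | IceCube-Gen2 |
|---|---|---|---|
| 0.15 | 20 | 318 (0.65) | 746 (0.65) |
| 0.30 | 28 | 140 (0.60) | 439 (0.60) |
| 0.45 | 34 | 72 (0.56) | 275 (0.57) |
| 0.60 | 39 | 41 (0.53) | 178 (0.55) |
| 0.90 | 48 | 16 (0.46) | 80 (0.52) |

The same table tests our choice of $G$. At fixed $D=34$ m, its rows correspond to $\bar\zeta$ from 0.31 down to 0.05. Both acceptances are linear in $G$, so any positive mixture of these exponentials gives a ratio between 0.46 and 0.65. Changing $\gamma$ from 3.5 to 4 at fixed $\eta$ moves the nominal IceCube ratio only from 0.56 to 0.58. The correction is therefore much better determined than the absolute yield.

Sun et al. [4] found 80 throughgoing events in a cylindrical detector, with a cut that they describe as following the softer muon to its exit or stopping point. That is above our 55. Their geometry, PDFs, and perturbative order differ from ZB's, and we cannot identify the cause from the published information. If it is a larger production rate, then $C$ increases and our ratios are unchanged.

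### F. Fluctuations and Multiple Scattering

Equations (2), (3), and (5) cover any loss spectrum. To measure the size of fluctuations, we use a case that can be solved directly. Let a fraction $b$ of the radiative loss occur in collisions that take all the energy, and let the rest be continuous. This matches the first two moments of a real spectrum when $b=\lambda\int v^2n\,dv$.

We take $b=1/4$. Bremsstrahlung has a loss-weighted mean $v$ of $17/36$, hard processes supply about half of the radiative loss in ice [12], and pair production is soft.

For this spectrum,

$$
S_{12}(\lambda t)=e^{-2bt}\,\mathbb 1[\xi>Y(t)],\qquad Y(t)=\frac{e^{(1-b)t}-1}{1-b}.
$$

Write $\bar t=\max(t,u_0)$, $y=\eta Y(\bar t)/t^2$, and $\mathcal E_p(y)=\int_1^\infty ds\,s^{-p}e^{-ys}$. We insert $S_{12}$ in Eq. (5), use $\partial_tg$ as the probability density of $s_D/\lambda$, and integrate over $\xi$. This gives

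$$
N=CA\lambda\int_0^\infty dt\,e^{-2b\bar t}\,Y(\bar t)^{2-\gamma}\left[(l-u_0)\frac{2y}{t}\,\mathcal E_{\gamma-2}(y)+\mathcal E_{\gamma-1}(y)\right]. \tag{12}
$$

Relative to $b=0$, the yield falls by 5% in IceCube and 8% in IceCube-Gen2. The effect is small because the pairs lost in hard collisions are partly offset by the longer ranges of the survivors. This result is exact for this spectrum, but is not a bound for others. It is similar to the reduction of at most 10% found in Ref. [4].

Multiple scattering increases separations, as noted for staus in Ref. [13]. A muon that survives to $s$ has $E(s')\ge a(s-s')$, whatever its loss history. In the Gaussian approximation [14], with $E_s=21.2$ MeV and $X_0=39$ cm, its displacement $\delta$ obeys

$$
\langle\delta^2\rangle=\frac{E_s^2}{X_0}\int_0^sds'\,\frac{(s-s')^2}{E(s')^2}\le\frac{E_s^2\,s}{a^2X_0}=(3.9\ {\rm m})^2\,\frac s{\rm km}. \tag{13}
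$$

In the benchmark, the separation vector is Gaussian at fixed $E_2$. An added variance $\sigma^2$ then raises the yield by a fraction $\simeq y^2\sigma^2/D^2$. Typical IceCube values are $y\simeq1.8$ and $s\simeq1.4$ km. Using the maximal variance for both muons, we estimate an increase of about 10%. The two effects have opposite signs, and we omit both from the tables.

## III. Discussion of Physical Potential

In Sec. III A, we show which part of the PDF dimuons measure. In Sec. III B, we revisit WBP. In Sec. III C, we consider other double-track signals.

### A. Implications for QCD

For mean losses, Eq. (8) shows that a resolved dimuon has

$$
x>(D/d_*)^2, \tag{14}
$$

which is 0.036 for $D=34$ m. ZB suggested that a lower angular threshold could, in principle, extend the reach to $x\sim10^{-5}$. That would require $D\simeq0.6$ m, less than the multiple-scattering displacement of a muon that ranges out. Resolved dimuons are instead a probe of moderate and large $x$.

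Within that region, the separation alone suffices. Under the parton-level assumptions of Sec. II D, $d^2$ is $x$ times a variable that is independent of $x$. Hence, for any flux and any loss spectrum,

$$
N(D)=\int_0^1dx\,\mathcal Q(x)\,K(D^2/x),\qquad \mathcal Q=x\left[|V_{cs}|^2s(x)+|V_{cd}|^2d(x)\right]. \tag{15}
$$

The kernel $K$ is fixed by the flux, fragmentation, transport, and geometry. For mixed neutrinos and antineutrinos in a constant ratio, $\mathcal Q$ is the flux-weighted average.

For mean losses, *the function $N(D)$ for $D>D_{\min}$ determines $\mathcal Q(x)$ uniquely for $x>(D_{\min}/d_*)^2$, and is independent of $\mathcal Q$ at smaller $x$.* We prove this in Appendix B.

For a power-law flux, the moments of the separation are also explicit. By the counting that led to Eq. (4), the path $\min(R,\tau)$ is uniform on $(0,R)$, with an additional weight $\ell-r_0$ at $R$. Summing over all events above the energy threshold gives

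$$
\Big\langle\sum d^{2m}\Big\rangle=CA\lambda\left(\frac{2M\lambda^2}{\epsilon}\right)^m\langle x^m\rangle\langle w^m\rangle\int_{E_{\rm th}/\epsilon}^\infty d\xi\,\xi^{1-\gamma-m}u^{2m}\left[l-u_0+\frac u{2m+1}\right]. \tag{16}
$$

Thus the PDF can be constrained without reconstructing the neutrino energy or the hadronic shower. That matters for throughgoing events, where the shower is unseen. Uniqueness does not imply a stable inversion, so a real analysis would fit a few parameters through Eq. (15), with QCD corrections included.

### B. Implications for WBP

ZB proposed discovering WBP with showerless starting dimuons, predicting 5.8 in IceCube-Gen2. Equation (10) does not apply to WBP, but Eq. (6) does. For mean losses, it can be written

$$
N^{\rm st}=A\int_0^\ell d\tau\,\Gamma(\tau),
$$

where $\Gamma(\tau)$ is the density of vertices above threshold with $\theta\min(R,\tau)>D$. This function increases with $\tau$, and ZB's yield is $V\Gamma(\ell)$. Their IceCube-Gen2 entry therefore gives $\Gamma\le0.73$ km⁻³ everywhere.

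An IceCube-Gen2 event with $\tau<0.89$ km has $R>0.95$ km and $\theta>0.0359$. It thus also passes ZB's IceCube starting cut, for which they find 0.3 km⁻³. Using only their tabulated values,

$$
N^{\rm st}_{\rm WBP}\le3.97\,(0.89\times0.3+1.10\times0.73)\simeq4.3 . \tag{17}
$$

If the DIS correction factor applied, the yield would be about 2.3. That value is only indicative.

### C. Other Implications

Double-track searches for staus have estimated the dimuon background by simulation [2, 3]. Equations (8) and (9) constrain it for every process on a nucleon that makes both muons promptly, including processes beyond the standard model. At the $\simeq150$-m resolution of Ref. [3], the mean-loss limit requires $x>0.7$. Separations well above 200 m would point to something else, such as more penetrating particles, displaced decays, or two neutrinos.

For an electron target, $xM$ is replaced by $m_e$ and the limit becomes 4.2 m. Dimuons from the Glashow resonance are therefore unresolvable at these thresholds, whatever the flux.

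## IV. Conclusions

The usefulness of dimuons depends on how far apart their tracks are inside the detector. We have derived the yield as a function of that separation, with the vertex position and the stochastic losses of both muons treated exactly within the model of Sec. II A. ZB's framework follows from two further approximations, and the geometric one always overcounts. We have also proved that separations are limited to $179\sqrt x$ m, up to a bounded tail. This fixes both the reach of dimuons in $x$ and their role as a background.

Our numerical results are less general than these formulas. They use a leading-order benchmark, inherit ZB's normalization, and assume perfect reconstruction. On that basis, we expect $\simeq70$ resolvable charm dimuons in ten years of IceCube and $\simeq330$ in IceCube-Gen2. Equation (5) accepts any production model, so higher-order cross sections can be inserted without changing the transport calculation.

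## Appendix A: Range Distribution and Separation Tail

The methods here are standard for exponential functionals of Lévy processes [15]. The generator of the muon energy is

$$
\mathcal Lf=-af'(E)-\int dv\,n(v)\,[f(E)-f((1-v)E)],
$$

so $\mathcal LE^m=-amE^{m-1}-\Phi(m)E^m$.

A series $\psi=\sum c_mE^m$ with $c_0=1$ solves $\mathcal L\psi=q\psi$ when

$$
a(m+1)\,c_{m+1}=-[q+\Phi(m)]\,c_m ,
$$

which gives Eq. (2). Since $[1-(1-v)^m]/m\le v$, dominated convergence gives $\Phi(m)/m\to0$. The series thus converges for all $E$.

It follows that $e^{-qs}\psi(q,E(s))$ is a bounded martingale until the muon stops, at $R_\mu\le E/a$. Optional stopping gives $\psi=\langle e^{-qR_\mu}\rangle$. Finally, $\int_0^{E/a}ds\,e^{-qs}S=(1-\psi)/q$ supplies the Fourier coefficients in Eq. (3). As $S$ is monotonic, the Fourier series converges wherever $S$ is continuous.

As a check, the series terminates at $q=-1/\lambda$ and gives $\langle e^{R_\mu/\lambda}\rangle=1+E/\epsilon$. By Jensen's inequality, the mean range is at most the mean-loss range, in agreement with Ref. [8].

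For Eq. (9), let $Z(s)=\prod_i(1-v_i)$, taken over the collisions before $s$. Then

$$
E(s)=Z(s)\left[E-a\int_0^s\frac{ds'}{Z(s')}\right],
$$

so $E\ge a\int_0^{R_\mu}ds/Z$.

The process $Z^pe^{\Phi(p)s}$ is a nonnegative martingale with unit mean. Set $\kappa=\Phi(p)/p$ and take any $c>0$. By the maximal inequality, $Z(s)<c\,e^{-\kappa s}$ for all $s$, except with probability at most $c^{-p}$. Outside that exception,

$$
E\ge\frac{a\,(e^{\kappa R_\mu}-1)}{c\kappa}\ge\frac{a\kappa R_\mu^2}{ck}.
$$

If this holds for both muons, Eq. (7) gives

$$
d^2\le2Mx\left(\frac{R_{\mu1}^2}{E_1}+\frac{R_{\mu2}^2}{E_2}\right)\le\frac{c\,x\,d_*^2}{\lambda\kappa}.
$$

Choosing $c=\lambda\kappa D^2/(xd_*^2)$ and adding the two exceptional probabilities proves Eq. (9).

## Appendix B: Factorization and Uniqueness

Let $E_L$ and $E_c$ be the energies of the primary muon and the charm quark, with $E_\nu=E_L+E_c$. Let $f(z)\,dz$ be the number of decay muons with energy $zE_c$.

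The cross section is flat in inelasticity,

$$
\frac{d\sigma}{dx\,dE_c}=\sigma_0\,\mathcal Q(x),\qquad \sigma_0=\frac{2G_F^2M}{\pi}.
$$

For nucleon density $n_N$, exposure $T$, and angle-integrated flux $F$,

$$
d\Gamma=n_NT\sigma_0\;\mathcal Q(x)\,dx\;f(z)\,dz\;F(E_L+E_c)\,dE_L\,dE_c .
$$

The partonic invariant mass obeys $2MxE_\nu=E_LE_c\theta^2$, so $\theta^2=2Mx(1/E_L+1/E_c)$. The energies, the ranges, and $\tau$ are all independent of $x$. Hence $d^2/x$ is independent of $x$, which proves Eq. (15).

Now take $F=F_0E_\nu^{-\gamma}$ with $\gamma>2$, and define

$$
E_2=\min(E_L,zE_c),\qquad w=E_2\left(\frac1{E_L}+\frac1{E_c}\right)\le1+z .
$$

Under a common rescaling of $E_L$ and $E_c$, the variable $w$ is invariant and $E_2$ scales linearly. The measure is homogeneous of degree $2-\gamma$. It is therefore $E_2^{1-\gamma}dE_2$ times a distribution of $w$, which proves Eq. (10). Integrating over $E_L>E_2$ and $E_c>E_2/z$ fixes the constant,

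$$
C=\frac{n_NT\sigma_0F_0\,\epsilon^{2-\gamma}}{\gamma-1}\int dx\,\mathcal Q(x)\int dz\,f(z)\left(\frac z{1+z}\right)^{\gamma-2}.
$$

For uniqueness, set $x=e^{-\alpha}$ and $D^2=d_*^2e^{-\beta}$. By Eq. (8), Eq. (15) becomes

$$
N=\int_0^\beta d\alpha\;e^{-\alpha}\mathcal Q(e^{-\alpha})\,\tilde K(\beta-\alpha),\qquad \tilde K(\sigma)=K(d_*^2e^{-\sigma}).
$$

Only $\alpha<\beta$ contributes, so $N$ does not depend on $\mathcal Q$ below $(D/d_*)^2$.

The kernel is bounded because of the energy threshold. It is positive for every $\sigma>0$, provided that $f(z)$ extends to $z=1$ and the flux is nonzero near 7.8 TeV, where Eq. (8) is saturated.

Titchmarsh's theorem [16] states that if the convolution of two integrable functions vanishes on $(0,\beta_0)$, then the functions vanish almost everywhere on intervals $(0,\beta_1)$ and $(0,\beta_2)$ with $\beta_1+\beta_2\ge\beta_0$. Apply it to $\tilde K$ and the difference of two PDFs that give the same $N$. Positivity of $\tilde K$ forces its interval to be empty, so the PDFs agree on $(0,\beta_0)$.

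## Appendix C: Evaluation of the Yields

With $y=\eta\xi/u^2$, the benchmark requires three integrals above threshold,

$$
\{I_0,I_1,I_2\}=\int d\xi\,\xi^{-5/2}\left\{e^{-y},\;u\,e^{-y},\;\tfrac12u\,\mathcal E_{3/2}(y)\right\}.
$$

Here

$$
\mathcal E_{3/2}=2\left[e^{-y}-\sqrt{\pi y}\,{\rm erfc}\sqrt y\,\right],\qquad \mathcal E_{5/2}=\tfrac23\left[e^{-y}-y\,\mathcal E_{3/2}\right].
$$

A superscript $<$ restricts an integral to $u<l$. Starting events with $u>l$ integrate in closed form. With $\xi_l=e^l-1$ and $y_l=\eta\xi_l/l^2$, they contribute

$$
B_0=\xi_l^{-3/2}\mathcal E_{5/2}(y_l),\qquad B_2=\tfrac12\xi_l^{-3/2}\left[\mathcal E_{3/2}(y_l)-\mathcal E_{5/2}(y_l)\right].
$$

We used Simpson's rule in $\ln\xi$ on the following nodes:

- five nodes on $[0.1,0.3]$;
- three nodes on $[0.318,0.733]$;
- steps of $\ln2$ above 0.733.

The short interval $[0.3,0.318]$ was done with a trapezoid.

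**Table III.** Integrals for Table I. The last four rows are yields in units of $CA\lambda$.

| | IceCube ($\eta=0.45$) | Gen2 ($\eta=0.40$) |
|---|---|---|
| $l,\ u_0$ | 0.2760, 0.0953 | 0.5497, 0.2624 |
| $I_0,\ I_1,\ I_2$ | 1.767, 0.796, 0.180 | 1.257, 0.758, 0.195 |
| $I_0^<,\ I_1^<,\ I_2^<$ | 0.723, 0.135, 0.018 | 0.770, 0.291, 0.062 |
| $B_0,\ B_2$ | 0.218, 0.031 | 0.210, 0.044 |
| ZB starting: $l(I_0^<+B_0)$ | 0.260 | 0.539 |
| ZB throughgoing: $I_1-u_0I_0$ | 0.627 | 0.428 |
| Exact starting: $lI_0^<-I_1^<+I_2^<+lB_2$ | 0.091 | 0.217 |
| Exact total: $(l-u_0)I_0+I_2$ | 0.499 | 0.556 |

For $b=1/4$, the two terms of Eq. (12) replace $(I_0,I_2)$ by $(1.69,0.167)$ for IceCube and $(1.16,0.178)$ for IceCube-Gen2. The totals become 0.472 and 0.511.

As a cross-check, the first term of Eq. (12) at $b=0$ must equal $I_0$, although its integrand is different. For IceCube-Gen2 at $\eta=0.3$, the two quadratures give 1.668 and 1.667.

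## References

[1] B. Zhou and J. F. Beacom, Phys. Rev. D **105**, 093005 (2022), arXiv:2110.02974.

[2] I. F. M. Albuquerque, G. Burdman, and Z. Chacko, arXiv:hep-ph/0605120.

[3] IceCube Collaboration, arXiv:1309.7007.

[4] C. Sun, F. Zhang, F. Hu, D. Xu, and J. Gao, arXiv:2201.03580.

[5] C. Ternes, D. A. Fagundes, E. Huayra, and E. G. de Oliveira, JHEP **05** (2025) 025, arXiv:2412.12076.

[6] S. Sarkar, *Search for TeV-Scale Neutrino Dimuon Events with 10.7 Years of IceCube Data*, Ph.D. thesis, University of Alberta (2023).

[7] P. Zhelnin, *A Brief Overview of Dimuon Searches with IceCube*, talk at TeVPA 2025.

[8] P. Lipari and T. Stanev, Phys. Rev. D **44**, 3543 (1991).

[9] S. Palmisano, D. Redigolo, M. Tammaro, and A. Tesi, arXiv:2507.10665 and arXiv:2607.13143.

[10] S. A. Meighen-Berger, arXiv:2609.40188.

[11] T. K. Gaisser, R. Engel, and E. Resconi, *Cosmic Rays and Particle Physics* (Cambridge University Press, 2016).

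[12] D. E. Groom, N. V. Mokhov, and S. I. Striganov, At. Data Nucl. Data Tables **78**, 183 (2001).

[13] I. F. M. Albuquerque and S. R. Klein, arXiv:0905.3180.

[14] B. Rossi and K. Greisen, Rev. Mod. Phys. **13**, 240 (1941).

[15] J. Bertoin and M. Yor, Probab. Surveys **2**, 191 (2005).

[16] E. C. Titchmarsh, Proc. London Math. Soc. (2) **25**, 283 (1926).
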